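# Types for $p$-adic classical groups from a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miyauchi and Stevens that every Bernstein block of a classical group in odd residual characteristic has a type which is a cover. The type is obtained by maximising the volume of a filtration of the ambient matrix algebra. We use neither simple strata nor the classification of cuspidal representations: the cuspidal case is proved along the way.

## 1. Introduction

Let $F$ be a nonarchimedean local field of odd residual characteristic $p$, with a possibly trivial Galois involution. Write $\mathcal O$ for its integers, $\varpi$ for a uniformiser and $\mathbb F_q$ for its residue field, and normalise $\operatorname{val}\varpi=1$. Let $W$ be a nondegenerate $\pm$-hermitian space over $F$, and let $*$ be the adjoint involution of $A=\operatorname{End}_F(W)$. Put $G=\{g\in A: g^*g=1\}$, with the extra condition $\det g=1$ in the orthogonal case. Representations are smooth and complex.

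**Theorem** ([MS, Theorem 1]). *Let $M$ be a Levi subgroup of $G$ and $\tau$ an irreducible cuspidal representation of $M$. There is an $[M,\tau]_G$-type $(J,\lambda)$ which is a cover of the $[M,\tau]_M$-type $(J\cap M,\lambda|_{J\cap M})$.*

### Previous proofs

The proof in [MS] rests on the classification of cuspidal representations by Bushnell–Kutzko [BK1] and Stevens [S1, S2]. It also uses Dat's gluing of semisimple characters [D], compatible $\beta$-extensions, covers for general linear groups [SS], and a case analysis in Hecke algebras. The recent extension to quaternionic forms by Skodlerack and Ye [SY] follows the same plan.

Other methods do not reach the full statement. The tame theory [KY, F] requires $p$ not to divide the order of the Weyl group. The geometric method of Weissman, refined in [JW], treats cuspidal representations in relative rank one.

### What is new

The theorem is not new, but the proof is. We replace semisimple characters by characters satisfying the identity
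$$\theta(1+xy)=\theta(1+yx).$$
There are three steps.

1. A filtration of maximal volume carrying such a character can be chosen nondegenerate (§4). This replaces the construction, exhaustion and gluing of semisimple characters.
2. Nondegeneracy implies injectivity of the Jacquet map (§5).
3. Nondegeneracy bounds intertwining (§6).

The construction is less explicit than that of [MS]. We do not treat their second theorem, on Hecke algebras for maximal Levi subgroups.

Several ideas are borrowed. The groups $H\subset K^1\subset K$ below are modelled on the groups $H^1\subset J^1\subset J$ of [BK1]. Commutator pairings on powers of a nilpotent ideal appear in the work of Halasi and Boyarchenko on algebra groups; see [Bo]. Optimising over real filtrations and moving along a ray go back to Moy and Prasad; see [MP, KY]. The wall-crossing argument adapts that of Howlett and Lehrer [HL], which Dat [D] brought to $p$-adic groups.

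### Results quoted

Beyond basic algebra and representation theory, we use three general facts.

**(Q1)** Let $\lambda$ be an irreducible representation of a compact open subgroup $J$. Then $(J,\lambda)$ is a cover of its restriction to $J\cap M$ if the following hold for all opposite parabolic subgroups $MU$ and $M\bar U$ ([BK2, §§7–8], [Bl]):

- $J=(J\cap\bar U)(J\cap M)(J\cap U)$, and $\lambda$ is trivial on the outer factors;
- for every representation $V$ of $G$, the isotypic space $V^\lambda$ injects into the Jacquet module $V_U$.

A cover of an $[M,\tau]_M$-type is an $[M,\tau]_G$-type [BK2, Theorem 8.3].

**(Q2)** Let $M^0\subset M$ be generated by the compact subgroups. Irreducible representations of $M$ are semisimple on $M^0$, and two with a common constituent differ by an unramified twist [Be, §II.3].

**(Q3)** In a connected reductive group over a finite field, two parabolic subgroups contain a common maximal torus. The Levi factors of a parabolic subgroup are conjugate under its unipotent radical. Both statements hold rationally [B, §20].

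## 2. Splittings

A *splitting* of a ring with involution is a finite family $e=(e_i)$ of nonzero orthogonal idempotents with sum $1$, permuted by $*$ with at most one fixed member. We write $e_i^*=e_{-i}$. For a splitting of $A$, put
$$A_M=\bigoplus_i e_iAe_i,\qquad M=G\cap A_M,\qquad \mathfrak a=\{(t_i):t_i\in\mathbb R,\ t_{-i}=-t_i\}.$$
For $d\in\mathfrak a$, put
$$\mathfrak u_d=\bigoplus_{d_i>d_j}e_iAe_j,\qquad U_d=G\cap(1+\mathfrak u_d).$$
Call $d$ *regular* if the $d_i$ are distinct. We then say that $U_d$ is *attached* to $e$.

Every Levi subgroup comes from a splitting. For the Levi subgroup of the theorem, we choose $e$ so that $e_0W$ is not an orthogonal hyperbolic plane; splitting such a plane into its isotropic lines does not change $M$. With this choice, the parabolic subgroups with Levi factor $M$ are the $MU_d$ with $d$ regular. Moreover, every strict refinement of $e$ defines a proper Levi subgroup of $M$.

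The lemmas and propositions of §§2, 3 and 5 also apply, with the same proofs, to $(A_M,M)$ in place of $(A,G)$.

Since $p$ is odd, pro-$p$ groups have unique square roots, and the Cayley map $x\mapsto(1+x/2)(1-x/2)^{-1}$ takes topologically nilpotent skew elements into $G$. Call a character $\chi$ *self-dual* if $\chi(g^*)=\chi(g)^{-1}$.

**Lemma 1.** *Let $R$ be a $*$-stable order in $A$, and $\mathfrak r\subset\operatorname{rad}R$ a $*$-stable open ideal.*

(a) *A self-dual character of a $*$-stable pro-$p$ subgroup $\Gamma\subset A^\times$ is determined by its restriction to $\Gamma\cap G$.*

(b) *Splittings of $R/\mathfrak r$ lift to $R$, uniquely up to conjugation by $G\cap(1+\mathfrak r)$.*

(c) *If $e\subset R$, every unitary element in the image of $1+(R\cap\mathfrak u_d)$ in $R/\mathfrak r$ lifts to $R\cap U_d$.*

(d) *Let $U$ be attached to $e\subset R$. Every element of $G\cap R$ has the form $nkwn'$, where $n,n'\in R\cap U$, $k\in G\cap(1+\operatorname{rad}R)$, and the splitting $wew^{-1}$ commutes with $e$.*

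*Proof.* (a) Write $g=us$ with $s=(g^*g)^{1/2}$ and $u\in\Gamma\cap G$. Since $s^*=s$, we have $\chi(s)^2=1$, so $\chi(s)=1$.

(b) Lift to orthogonal idempotents $f_i$ with sum $1$. The element $a=\sum f_{-i}^*f_i\in1+\mathfrak r$ satisfies $a^*=a$ and $af_i=f_{-i}^*a$. Hence $(a^{1/2}f_ia^{-1/2})$ is a splitting. If two splittings $f,f'$ are congruent, put $b=\sum f_i'f_i$. Then $b(b^*b)^{-1/2}$ conjugates $f$ to $f'$.

(c) Use the Cayley map and lift a skew element.

(d) Take $U=U_d$ with $d$ integral. The unitary group of $R/\operatorname{rad}R$ is a possibly disconnected reductive group over $\mathbb F_p$. The cocharacter $s\mapsto\sum s^{d_i}e_i$ defines a parabolic subgroup of its identity component. Apply (Q3) to this subgroup and its conjugate by the given element $g$. By (c), we can multiply $g$ on both sides by elements of $R\cap U$ so that the cocharacter commutes with its $g$-conjugate. Then $e$ and $geg^{-1}$ commute modulo $\operatorname{rad}R$. Lift their common refinement and use the uniqueness in (b). ∎

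## 3. Cyclic pairs

A *filtration* of $A$ is a function $v:A\to\mathbb R\cup\{\infty\}$, finite away from $0$, such that
$$v(x+y)\ge\min(v(x),v(y)),\qquad v(xy)\ge v(x)+v(y),$$
$$v(1)=0,\qquad v(x^*)=v(x),\qquad v(cx)=\operatorname{val}(c)+v(x)\quad(c\in F).$$
It takes finitely many values modulo $\mathbb Z$. The sets $A_r=\{v\ge r\}$ and $A_{r+}=\{v>r\}$ are lattices, and $A_0$ is an order.

Put $\operatorname{gr}A=\bigoplus_r A_r/A_{r+}$. Ideals of this ring are always homogeneous and two-sided. For a graded subquotient $X$ stable under $\varpi^{\pm1}$, write $\dim X=\sum_{0\le r<1}\dim_{\mathbb F_q}X_r$. Define
$$N_r=\{x\in A_r:\ xy\text{ is topologically nilpotent for all }y\in A_{-r}\}.$$

**Lemma 2.** *We have $N_0=\operatorname{rad}A_0$, and $\mathfrak n=\bigoplus N_r/A_{r+}$ is the largest nilpotent ideal of $\operatorname{gr}A$.*

*Proof.* The defining condition is equivalent both to $xA_{-r}\subset\operatorname{rad}A_0$ and to $A_{-r}x\subset\operatorname{rad}A_0$. So $N_0=\operatorname{rad}A_0$, and $\mathfrak n$ is an ideal containing every nilpotent ideal.

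In a nonzero product of homogeneous elements of $\mathfrak n$, the degrees of the partial products lie in a fixed finite set modulo $\mathbb Z$. A long product therefore contains many consecutive subproducts of integral degree. Each lies in $\varpi^{\mathbb Z}\mathfrak n_0$. As $\mathfrak n_0$ is nilpotent, the length is bounded. ∎

A *cyclic pair* $(v,\theta)$ is a filtration together with a smooth self-dual character $\theta$ of $1+A_{0+}$ such that
$$\theta(1+xy)=\theta(1+yx)\qquad\text{whenever }v(x)+v(y)>0.\tag{1}$$
In particular, $A_0^\times$ normalises $\theta$. Put
$$H=G\cap(1+A_{0+}),\qquad K^1=G\cap(1+N_0),\qquad K=G\cap A_0.$$
We write $K_S=K\cap S$ and $H_S=H\cap S$. For a representation $V$ of $G$ or $M$, let $V^\theta$ be the $\theta$-eigenspace of $H$ or $H_M$ respectively.

Set $\langle x,y\rangle=\theta(1+xy)/\theta(1+yx)$ whenever this is defined. With $x'=(1+xy)^{-1}x=x(1+yx)^{-1}$, we have
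$$1+x(y+z)=(1+xy)(1+x'z),\qquad 1+(y+z)x=(1+zx')(1+yx).$$
Hence, for any character, cyclic or not,
$$\langle x,y+z\rangle=\langle x,y\rangle\langle x',z\rangle.\tag{2}$$

**Lemma 3.** *Let $(v,\theta)$ be cyclic, and let $\mathfrak i,\mathfrak j$ be ideals with $\mathfrak{ij}=\mathfrak{ji}=0$. Then $\langle\,,\rangle$ induces bi-additive pairings $\mathfrak i_r\times\mathfrak j_{-r}\to\mathbb C^\times$. For homogeneous elements of total degree zero,*
$$\langle ax,y\rangle=\langle x,ya\rangle,\qquad\langle xa,y\rangle=\langle x,ay\rangle,\qquad\langle x^*,y^*\rangle=\langle x,y\rangle.$$
*If $\mathfrak i^2=0$ and $x,y$ lift elements of $\mathfrak i_0$, then $\theta$ takes the value $\langle x,y\rangle$ on the commutator of $1+x$ and $1+y$.*

*Proof.* Taking $z\in A_{(-r)+}$ in (2) shows that $\langle x,y\rangle$ depends only on the class of $y$. By symmetry it depends only on the class of $x$. Since $x'\equiv x$ modulo $A_{r+}$, (2) now gives additivity. The three formulas follow from (1) and self-duality.

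For the last claim, put $x_1=(1+x)^{-1}x$, which is congruent to $x$ modulo $A_{0+}$, and use
$$(1+y)(1+x)(1+x_1y)=(1+yx_1)(1+x)(1+y).\qquad∎$$

Call a cyclic pair *nondegenerate* if $\mathfrak n^2=0$ and all the pairings $\mathfrak n_r\times\mathfrak n_{-r}\to\mathbb C^\times$ are perfect.

Call it *adapted* to $e$ if $e\subset A_0$. It then restricts to a cyclic pair on $A_M$, whose ideal $\mathfrak n$ is $\bigoplus e_i\mathfrak ne_i$. Restriction preserves nondegeneracy, since by Lemma 3 the block $e_i\mathfrak ne_j$ pairs only with $e_j\mathfrak ne_i$.

Finally, let $\mathfrak h$ be an ideal in the radical of an order containing $e$. Call a character $\chi$ of $1+\mathfrak h$ *diagonal* if it is trivial on $1+e_i\mathfrak he_j$ for all $i\ne j$. By Gaussian elimination, it is then determined by its restriction to $A_M$, and
$$\chi(1+xe_i)=\chi(1+e_ixe_i)=\chi(1+e_ix)\qquad(x\in\mathfrak h).\tag{3}$$
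By (1), the character of an adapted cyclic pair is diagonal.

## 4. The maximum principle

**Proposition 4.** *For every irreducible representation $\tau$ of $M$, there is a nondegenerate cyclic pair $(v,\theta)$ on $A$, adapted to $e$, with $\tau^\theta\ne0$.*

*Proof.* Let $\mathcal X$ be the set of adapted cyclic pairs with $\tau^\theta\neq0$. Fix a Haar measure on $A$ and put
$$\mu(v)=\int_0^1\log_q\operatorname{vol}(A_r)\,dr.$$

**Step 1: $\mathcal X$ is nonempty.** Let $T=\bigoplus\mathcal Oe_i$, and let $\omega$ be the central character of $\tau$. For $s\in1+\varpi T$, the element $\pi(s)=(s/s^*)^{1/2}$ lies in the centre of $M$.

Take a small $*$-stable lattice $\mathcal L\subset A$ which is a $T$-bimodule with $\mathcal L^2\subset\mathcal L$. Put $A_r=\varpi^{\lceil r\rceil}(T+\mathcal L)$. For $\mathcal L$ small enough, there is a character $\theta$ of $1+A_{0+}$ equal to $\omega\circ\pi$ on $1+\varpi T$ and trivial on $1+\varpi\mathcal L$. It is self-dual, and (1) holds because $A_0/\mathcal L$ is commutative.

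Every element of $H_M$ is congruent modulo $\varpi\mathcal L$ to some $\pi(s)$. So $\tau^\theta$ contains the vectors fixed by $M\cap(1+\varpi\mathcal L)$, and is nonzero for small $\mathcal L$.

**Step 2: $\mu$ attains a maximum on $\mathcal X$.** Given a pair in $\mathcal X$, choose an $A_0$-stable lattice $L\subset W$, maximal subject to lying in its dual $L^\#$. The lattice $L+(\varpi^{-1}L\cap\varpi L^\#)$ is also $A_0$-stable and contained in its dual, so it equals $L$. Thus $\varpi$ acts injectively on the finite module $(L+\varpi L^\#)/L$. It follows that
$$\varpi L^\#\subset L\subset L^\#,\qquad L=\bigoplus e_iL.$$

Such lattices form finitely many $M$-orbits. For $i\ne0$, the group $\mathrm{GL}(e_iW)$ is transitive on lattices, and $e_iL$ leaves finitely many choices for $e_{-i}L$. The Gram matrices of the $e_0L$ lie in a compact set of invertible matrices, on which the integral isometry class is locally constant.

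Now take a sequence $(v_n,\theta_n)$ along which $\mu$ tends to its supremum. Conjugation by $M$ preserves $\mathcal X$ and $\mu$, so we may assume that $L$ is fixed. The orders $A_0$ then lie in $\operatorname{End}_{\mathcal O}(L)$ and have volume bounded below, so there are finitely many of them.

After passing to a subsequence, the chain of lattices of $v_n$ is constant and its jumps in $[0,1]$ converge. Then $v_n$ converges uniformly to a filtration $v$, and $\mu(v_n)\to\mu(v)$. Since $v$ has finitely many values modulo $\mathbb Z$, for large $n$ we have
$$v(x)+v(y)>0\ \Longrightarrow\ v_n(x)+v_n(y)>0.$$
So the restriction of one such $\theta_n$ completes $v$ to a pair in $\mathcal X$.

**Step 3: an ideal.** Among the pairs maximising $\mu$, take those with $\dim\mathfrak n$ largest. Among these, choose $(v,\theta)$ with $\dim\mathfrak n^2$ smallest. Suppose it is degenerate, and define $\mathfrak i$ as follows.

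- (a) If $\mathfrak n^2\ne0$, let $\mathfrak i$ be the last nonzero power of $\mathfrak n$.
- (b) If $\mathfrak n^2=0$, let $\mathfrak i$ be the kernel of the pairing on $\mathfrak n$.

In both cases $\mathfrak i$ is a nonzero $*$-stable ideal with $\mathfrak{in}=\mathfrak{ni}=0$. In case (a) it is orthogonal to $\mathfrak n^2$, since $\langle x,yz\rangle=\langle xy,z\rangle=1$. In case (b) it is orthogonal to $\mathfrak n$. So in both cases it is orthogonal to itself. Let $I_r\subset A_r$ be the preimage of $\mathfrak i_r$.

**Step 4: extending $\theta$.** By Lemma 3, $(1+I_0)/\ker\theta$ is a finite abelian $p$-group. Its subgroup generated by the groups $1+e_iI_0e_j$, $i\neq j$, meets the image of $1+A_{0+}$ trivially. Hence $\theta$ has diagonal extensions to $1+I_0$. They form a torsor under the character group of $D=\bigoplus e_i\mathfrak i_0e_i$. Their number is odd, so one of them, $\theta'$, is self-dual.

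The group $M\cap(1+I_0)$ has an eigencharacter $\chi$ on $\tau^\theta$. The ratio $\chi/\theta'$ is a character of a subgroup of the skew part of $D$. Extend it to $D$, trivially on the symmetric part, and multiply $\theta'$ by it. Now $\theta'$ is diagonal and self-dual, and $\tau^{\theta'}\ne0$.

**Step 5: a subring.** Use $\theta'$ to define $\langle x,y\rangle'$ for $x\in I_r$ and $y\in A_{-r}$. Applying (2) in each variable gives
$$\langle x,y+z\rangle'=\langle x,y\rangle'\langle x',z\rangle',\qquad \langle x+x_1,y\rangle'=\langle x,y\rangle'\langle x_1,y'\rangle',$$
where $x'\in x+A_{r+}$ and $y'\in y+I_{-r}$.

Taking $x_1\in A_{r+}$ shows that the pairing depends only on the class of $x$. The first formula then gives additivity in $y$. Since $\mathfrak i$ is orthogonal to itself, the second gives additivity in $x$.

Let $\mathfrak s\subset\operatorname{gr}A$ be the orthogonal of $\mathfrak i$, taken degree by degree. It is a subring: if $y,z$ lift homogeneous elements of $\mathfrak s$, and $x$ lifts an element of $\mathfrak i$ of complementary degree, then
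$$\theta'(1+xyz)=\theta'(1+zxy)=\theta'(1+yzx).$$
It is $*$-stable and contains the scalars, the ideal $\mathfrak i$, and the $e_i$, the last by (3). It contains $\mathfrak n^2$ in case (a) and $\mathfrak n$ in case (b). By duality,
$$\dim(\operatorname{gr}A/\mathfrak s)\le\dim\mathfrak i.$$

**Step 6: deforming $v$.** For $x\ne0$, let $\delta(x)$ be $1$, $0$ or $-1$ according as the leading term of $x$ lies in $\mathfrak i$, in $\mathfrak s\setminus\mathfrak i$, or outside $\mathfrak s$. Put $v'=v+\varepsilon\delta$, with $\varepsilon>0$ small.

Strict inequalities in the axioms for $v$ persist. The cases of equality are covered by the facts that $\mathfrak s$ is a subring and $\mathfrak i\subset\mathfrak s$ is an ideal of $\operatorname{gr}A$ of square zero. So $v'$ is a filtration, with $e\subset A_0'$ and $A'_{0+}=I_0$.

Suppose $v'(x)+v'(y)>0$. Either $v(x)+v(y)>0$, or this sum is zero, one leading term lies in $\mathfrak i$, and the other lies in $\mathfrak s$. In both cases (1) holds for $\theta'$. Thus $(v',\theta')\in\mathcal X$. Moreover,
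$$\mu(v')-\mu(v)=\varepsilon\bigl(\dim\mathfrak i-\dim(\operatorname{gr}A/\mathfrak s)\bigr)\ge0.$$
Hence $v'$ also maximises $\mu$, and $\mathfrak s\ne\operatorname{gr}A$.

The graded ring of $v'$ is $\mathfrak i\oplus\mathfrak s/\mathfrak i\oplus\operatorname{gr}A/\mathfrak s$, with summands of weights $1,0,-1$. The outer summands form an ideal of square zero. Therefore
$$\mathfrak m=\mathfrak i\oplus(\mathfrak s\cap\mathfrak n)/\mathfrak i\oplus\operatorname{gr}A/\mathfrak s$$
is a nilpotent ideal, of codimension $\dim\mathfrak s/(\mathfrak s\cap\mathfrak n)\le\dim(\operatorname{gr}A/\mathfrak n)$. The maximality of $\dim\mathfrak n$ forces $\mathfrak m$ to be the largest nilpotent ideal, and $\mathfrak s+\mathfrak n=\operatorname{gr}A$.

In case (b), this contradicts $\mathfrak n\subset\mathfrak s\neq\operatorname{gr}A$. In case (a), the products of $\mathfrak s\cap\mathfrak n$ with $\operatorname{gr}A$ lie in $\mathfrak s+\mathfrak n^2=\mathfrak s$, and its products with $\mathfrak i$ vanish. So $\mathfrak m^2\subset\mathfrak n^2/\mathfrak i$, contradicting the minimality of $\dim\mathfrak n^2$. ∎

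## 5. Jacquet modules

Fix a nondegenerate cyclic pair adapted to $e$. For $t\in\mathfrak a$, define a filtration
$$v_t(x)=\min_{i,j}\bigl(v(e_ixe_j)+t_i-t_j\bigr),$$
with lattices $A^t_r$ and groups $H(t)$, $K(t)$. Its restriction to $A_M$ is independent of $t$.

**Lemma 5.** *There is a unique cyclic pair $(v_t,\theta_t)$ agreeing with $(v,\theta)$ on $A_M$. It is nondegenerate. For fixed $t$, small $d\in\mathfrak a$, and any representation $V$ of $G$,*
$$V^{\theta_{t+d}}=(V^{\theta_t})^{K(t)\cap U_d}.\tag{4}$$

*Proof.* Call $t$ *good* if $1+A^t_{0+}$ has a diagonal character $\theta_t$ agreeing with $\theta$ on $A_M$. Such a character is unique, hence self-dual.

It is also cyclic. By (2), it suffices to check (1) for $y\in e_iAe_j$. By (3), we may then replace $x$ by $e_jxe_i$. Now $v_t(x)+v_t(y)=v(x)+v(y)$ and $xy,yx\in A_M$, so (1) for $\theta$ applies.

For small $d$ we have
$$1+A^{t+d}_{0+}=(1+A^t_{0+})\bigl(1+(A_0^t\cap\mathfrak u_d)\bigr).$$
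If $t+d$ is good, so is $t$, by restriction. If $t$ is good, the second factor normalises $\theta_t$, and $\theta_t$ is trivial on the intersection of the factors. Extending it trivially on the second factor shows that $t+d$ is good.

Thus goodness is locally constant. As $0$ is good, every $t$ is good. The same description, with Lemma 1(c), gives (4).

Finally, passing from $v$ to $v_t$ only shifts the degrees of the blocks of $\operatorname{gr}A$. It changes neither $\mathfrak n$ nor the pairings between opposite blocks. ∎

The *walls* are the hyperplanes $t_i-t_j=-r$, where $i\ne j$ and $e_i(\operatorname{gr}_rA)e_j\ne0$. They form a locally finite family. Call $t$ *generic* if it lies on no wall. The lattice $A^t_{0+}$, and hence $\theta_t$, is constant on each component of the generic set.

Call a representation of $K_M$ *cuspidal* if it has no nonzero vector fixed by $K_M\cap U'$, whenever $U'$ is attached to a splitting $f\subset A_0$ which commutes with $e$ and whose common refinement with $e$ is strictly finer than $e$. It suffices to test refinements of $e$: passing to the common refinement, ordered lexicographically, does not change $K_M\cap U'$.

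Let $\operatorname{pr}$ denote the projection onto the sum of the cuspidal irreducible $K_M$-subrepresentations. For a compact group $C$, let $[C]$ denote averaging over $C$.

**Lemma 6.** *Let $P=MU$ and $P'=M'U'$ be attached to commuting splittings $e,f\subset A_0$. If $k\in K^1$ and $k\notin K_PK_{P'}H$, then $[K_U]\,k\,[K_{U'}]=0$ on $V^\theta$.*

*Proof.* The Cayley map identifies $K^1/H$ with the skew part of $\mathfrak n_0$. By Lemma 3, the skew and symmetric parts are orthogonal, so the commutator pairing on $K^1/H$ is perfect.

The elements $d,d'$ defining $U,U'$ grade this group by weights $(a,b)$, and weight $(a,b)$ pairs only with weight $(-a,-b)$. Components with $a\ge0$ lift to $K^1\cap P$, which commutes with $[K_U]$. Components with $b\ge0$ lift to $K^1\cap P'$, which commutes with $[K_{U'}]$.

We may therefore assume that $k\notin H$ has only components with $a,b<0$. Some $u\in K^1\cap U\cap U'$ then satisfies $uk=\zeta ku$ on $V^\theta$, with $\zeta\neq1$. Both averages absorb $u$, so the operator equals $\zeta$ times itself. ∎

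**Lemma 7.** *Suppose $0$ lies on exactly one wall. Let $U=U_d$ and $\bar U=U_{-d}$, with $d$ regular. Then $[K_{\bar U}]$ is injective on $\operatorname{pr}\,(V^\theta)^{K_U}$.*

*Proof.* Let $X$ be the kernel. It is stable under $K_PH$, where $P=MU$. We claim that
$$\operatorname{pr}\,[K_U]\,gX=0\qquad\text{for all }g\in K_{\bar U}\setminus H.$$
Granting this, for $\xi\in X$ the vector $0=\operatorname{pr}\,[K_U][K_{\bar U}]\xi$ is a positive multiple of $\xi$. So $X=0$.

Write $g=nkwn'$ as in Lemma 1(d), and put $f=wew^{-1}$ and $U'=wUw^{-1}$. Since $wX$ is fixed by $K_{U'}$, Lemma 6 proves the claim unless $g\in K_PwK_PH$. Assume this holds. It then suffices to show that $\operatorname{pr}\,[K_U]wX=0$. Note that $w\notin M$, because $K_PH\cap\bar U\subset H$.

Suppose first that the common refinement of $e$ and $f$ is strictly finer than $e$. Then $\operatorname{pr}\,wX=0$ by cuspidality, and $\operatorname{pr}$ commutes with $[K_U]$.

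Otherwise $w$ permutes the $e_i$, as $e$ and $f$ have equally many members. Write $we_jw^{-1}=e_{\sigma(j)}$. The element $we_j$ has nonzero image in $e_{\sigma(j)}(\operatorname{gr}_0A)e_j$. So $t_{\sigma(j)}=t_j$ on the unique wall through $0$. The nontrivial orthogonal transformation $\sigma$ of $\mathfrak a$ is therefore the reflection in that wall.

Hence $w^{-1}Uw=U_{d'}$, with $d'$ on the same side of the wall as $-d$. By (4), $[K_{U_{d'}}]$ and $[K_{\bar U}]$ are the same projection on $V^\theta$. So
$$[K_U]wX=w[K_{\bar U}]X=0.\qquad∎$$

**Proposition 8.** *If $t$ is generic and $U$ is attached to $e$, then $\operatorname{pr}V^{\theta_t}\to V_U$ is injective for every representation $V$ of $G$.*

*Proof.* We may assume $U\neq1$. Write $U=U_d$, and perturb $d$ so that the ray $t+\mathbb R_{\ge0}d$ meets only one wall at a time. Choose generic points $t=t^{(0)},t^{(1)},\dots$ along it, consecutive points being separated by one wall. The groups $C_n=H(t^{(n)})\cap U$ increase and exhaust $U$.

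Consider the cyclic pair at the crossing between $t^{(n)}$ and $t^{(n+1)}$. Its group $K_U$ is $C_{n+1}$. By (4) and Lemma 7, with $U$ and $\bar U$ interchanged,
$$[C_{n+1}]:\operatorname{pr}V^{\theta_{t^{(n)}}}\longrightarrow\operatorname{pr}V^{\theta_{t^{(n+1)}}}$$
is injective. Composing these maps, every $[C_n]$ is injective on $\operatorname{pr}V^{\theta_t}$. The kernel of $V\to V_U$ is $\bigcup_n\ker[C_n]$. ∎

## 6. Cuspidal representations

Let $\tau$ be an irreducible cuspidal representation of $M$, and take $(v,\theta)$ from Proposition 4. In this section we work with its nondegenerate restriction to $B=A_M$. In particular, $N_r$ refers to $B$.

**Lemma 9.** *The $K_M$-representation $\tau^\theta$ is cuspidal.*

*Proof.* Consider refinements $e'\subset B_0$ of $e$, with attached groups $U'\subset M$, such that $Y=(\tau^\theta)^{K_M\cap U'}$ is nonzero. Choose one with as many members as possible, and let $M'$ be its Levi subgroup.

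Then $Y$ is cuspidal for $K_{M'}$; otherwise a further refinement, ordered lexicographically, would contradict the choice. Apply §5 to $(B,M)$ and $e'$. By (4), $Y=\tau^{\theta_t}$ for a generic $t$. Proposition 8 gives $\tau_{U'}\ne0$. As $\tau$ is cuspidal, $e'=e$. ∎

Let $\lambda_M$ be an irreducible $K_M$-subrepresentation of $\tau^\theta$.

**Proposition 10.** *The pair $(K_M,\lambda_M)$ is an $[M,\tau]_M$-type.*

*Proof.* We show that every $g\in M^0$ intertwining $\lambda_M$ lies in $K_M$. The Hecke algebra of $\lambda_M$ in $M^0$ is then $\mathbb C$, so exactly one irreducible representation of $M^0$ contains $\lambda_M$. The proposition follows by (Q2).

Suppose instead that $r=v(g)=v(g^{-1})$ is negative. The element $g$ intertwines $\theta$ on $H_M$, hence on $1+B_{0+}$ by Lemma 1(a). In other words,
$$\langle g,z\rangle=1\qquad\text{whenever }gz,\ zg\in B_{0+}.\tag{5}$$

**An idempotent.** The lattice $\mathfrak l=B_{-r}g$ is a left ideal of $B_0$ containing $B_{-2r}$. Its image in the semisimple ring $B_0/N_0$ is generated by an idempotent. Lift this idempotent to $a\in\mathfrak l$ and put $f=\lim a^{n!}$. Then $f\in\mathfrak l$ is idempotent and $\mathfrak l(1-f)\subset N_0$.

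Thus $f'=gfg^{-1}$ lies in $B_0$, and $x=g(1-f)=(1-f')g$ lies in $N_r$. For $z\in N_{-r}$, put $z_1=(1-f)z(1-f')$. Lemma 3 and (5) give
$$\langle x,z\rangle=\langle x,z_1\rangle=\langle g,z_1\rangle=1.$$
By nondegeneracy, $x\in B_{r+}$. We have obtained
$$fg^{-1}\in B_{-r},\qquad g(1-f)\in B_{r+}.\tag{6}$$
In particular, $f\ne0$.

**Making $f$ orthogonal to $f^*$.** We have $ff^*=(fg^{-1})(fg^{-1})^*\in B_{-2r}$. So $f_1=f-\frac12f^*f$ satisfies
$$f_1^2\equiv f_1,\qquad f_1f_1^*\equiv f_1^*f_1\equiv0,\qquad ff_1\equiv f\pmod{B_{-2r}}.$$
By Lemma 1(b), $f_1$ is congruent to an idempotent $f_2$ orthogonal to $f_2^*$. Since $f_2\in\mathfrak l$ and $f(1-f_2)\in B_{-2r}$, it again satisfies (6). Replace $f$ by $f_2$.

**The contradiction.** Let
$$\mathfrak u'=(1-f)Bf+f^*B(1-f^*),\qquad U'=M\cap(1+\mathfrak u').$$
The group $U'$ is attached to the splitting $(f,\,1-f-f^*,\,f^*)$ of $B$, with the middle term omitted if it is zero. For $z\in(1-f)B_0f$, (6) shows that
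$$gzg^{-1}=g(1-f)\cdot zfg^{-1}\in B_{0+}.$$
By (1), $\theta(1+gzg^{-1})=\theta(1+zf(1-f))=1$. Taking adjoints gives the same for $z\in f^*B_0(1-f^*)$.

These elements $1+z$ generate $1+(B_0\cap\mathfrak u')$. So $g(K_M\cap U')g^{-1}$ lies in the kernel of $\lambda_M$. Since $g$ intertwines $\lambda_M$, this representation has a nonzero vector fixed by $K_M\cap U'$.

By Lemma 9, $f$ must be a sum of some of the $e_i$. For such an $i$, (6) shows that $e_ig^{-1}\in B_{-r}$ is topologically nilpotent. But elements of $M^0$ have unit determinant on $e_iW$, a contradiction. ∎

## 7. Proof of the theorem

Take $(v,\theta)$ and $\lambda_M$ as in §6. Replace the pair by $(v_t,\theta_t)$ with $t$ generic. This changes nothing on $M$, and now $e_iA_0e_j\subset A_{0+}$ for $i\ne j$. Put $J=K$.

Let $MU$ be any parabolic subgroup with Levi factor $M$. Gaussian elimination factors each element of $J$ uniquely into block lower unipotent, block diagonal and block upper unipotent parts, with the outer factors in $1+A_{0+}$. By uniqueness the factors are unitary. Hence
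$$J=H_{\bar U}\,K_M\,H_U.$$

The group $K_M$ normalises $\theta$, and $\lambda_M$ is $\theta$-isotypic on $H_M$. So
$$\lambda(mh)=\theta(h)\lambda_M(m)\qquad(m\in K_M,\ h\in H)$$
defines an irreducible representation of $J$. It is trivial on $J\cap U$ and $J\cap\bar U$, because $\theta$ is diagonal.

For every representation $V$ of $G$, Lemma 9 gives $V^\lambda\subset\operatorname{pr}V^\theta$. This space injects into $V_U$ by Proposition 8. By (Q1), $(J,\lambda)$ is a cover of $(K_M,\lambda_M)$. The latter is an $[M,\tau]_M$-type by Proposition 10, so $(J,\lambda)$ is an $[M,\tau]_G$-type. ∎

## References

- [Be] J. Bernstein, *Representations of $p$-adic groups*, notes by K. Rumelhart, Harvard, 1992.
- [Bl] C. Blondel, Critère d'injectivité pour l'application de Jacquet, *C. R. Acad. Sci. Paris* 325 (1997).
- [B] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.
- [Bo] M. Boyarchenko, Representations of unipotent groups over local fields and Gutkin's conjecture, arXiv:1003.2742.
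- [BK1] C. Bushnell and P. Kutzko, *The admissible dual of GL(N) via compact open subgroups*, Princeton, 1993.
- [BK2] C. Bushnell and P. Kutzko, Smooth representations of reductive $p$-adic groups: structure theory via types, *Proc. London Math. Soc.* 77 (1998).
- [D] J.-F. Dat, Finitude pour les représentations lisses de groupes $p$-adiques, *J. Inst. Math. Jussieu* 8 (2009).
- [F] J. Fintzen, Types for tame $p$-adic groups, *Ann. of Math.* 193 (2021).
- [HL] R. Howlett and G. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, *J. Algebra* 165 (1994).
- [JW] S. Johnson and M. Weissman, Types and collapse for cuspidal representations of groups acting on trees, arXiv:2607.27590.
- [KY] J.-L. Kim and J.-K. Yu, Construction of tame types, in *Representation theory, number theory, and invariant theory*, Birkhäuser, 2017.
- [MS] M. Miyauchi and S. Stevens, Semisimple types for $p$-adic classical groups, *Math. Ann.* 358 (2014); arXiv:1212.0525.
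- [MP] A. Moy and G. Prasad, Jacquet functors and unrefined minimal $K$-types, *Comment. Math. Helv.* 71 (1996).
- [SS] V. Sécherre and S. Stevens, Smooth representations of $\mathrm{GL}_m(D)$ VI: semisimple types, *IMRN* (2012).
- [SY] D. Skodlerack and S. Ye, Semisimple types for quaternionic forms of $p$-adic classical groups and compatible beta-extensions, arXiv:2607.01074.
- [S1] S. Stevens, Semisimple characters for $p$-adic classical groups, *Duke Math. J.* 127 (2005).
- [S2] S. Stevens, The supercuspidal representations of $p$-adic classical groups, *Invent. Math.* 172 (2008).
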